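\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{1_\Gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDab}{\mathcal{D}_{\alpha,\beta}}
\newcommand{\ar}[1]{G[\![#1]\!]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}
\newcommand{\Via}[1]{\overset{#1}{\Longrightarrow}}

\title{Two Forbidden Labels in Group-Labeled Graphs:\\ A Short Proof via Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asking for an odd or an even path is one of the most basic ways to constrain a path in a graph. Group-labeled graphs extend such constraints from parity to arbitrary groups. Kawase, Kobayashi, and Yamaguchi characterized the group-labeled graphs whose $s$--$t$ paths have exactly two labels, and deduced that an $s$--$t$ path avoiding two given labels can be found in polynomial time. Their proof is a long case analysis.

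We give a short proof of both results for every group. If only two labels occur, then the unbalanced cycles are the odd cycles of a signed graph. Apart from a trivial family and one graph on six vertices, the double cover of an irreducible instance has no two disjoint paths joining the two copies of $s$ and the two copies of $t$. One application of the two paths theorem shows that the cover is planar, and the required embedding is its quotient.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
It is easy to decide whether an undirected graph has an $s$--$t$ path of a given parity. For a group $\Gamma$, a \emph{$\Gamma$-labeled graph} carries an element of $\Gamma$ on each edge, inverted when the edge is traversed backward, and the label of a path is the product of the elements along it. The parity question then has two extensions:
\begin{itemize}
\item[(I)] find an $s$--$t$ path with a prescribed label;
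\item[(II)] find an $s$--$t$ path avoiding one forbidden label.
\end{itemize}
Problem (II) is easy for every group (see Section~\ref{sec:nonzero}). Problem (I) contains the Hamiltonian path problem when $\Gamma=\ZZ$. For each fixed finite abelian group it was solved in polynomial time by Huynh~\cite{Huynh09}, who has recently given a new proof~\cite{Huynh26}; both proofs rely on graph minor theory. For a related question about cycles through two given edges, see \cite{DN,KY}.

Kawase, Kobayashi, and Yamaguchi~\cite{KKY} extended the solution of Problem (II) to two forbidden labels, with no restriction on the group. Write $l(G;s,t)$ for the set of labels of the $s$--$t$ paths in $G$.

\begin{theorem}[\cite{KKY}]\label{thm:algorithm}
There is a polynomial-time algorithm that, given a $\Gamma$-labeled graph $G$, distinct vertices $s,t$, and distinct $\alpha,\beta\in\Gamma$, returns an $s$--$t$ path with label outside $\{\alpha,\beta\}$ or correctly reports that $l(G;s,t)\subseteq\{\alpha,\beta\}$.
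\end{theorem}

In particular, this solves Problem (I) for $\Gamma=\ZZ_3$. The algorithm rests on a characterization of the graphs with $l(G;s,t)=\{\alpha,\beta\}$, stated below as Theorem~\ref{thm:char}. Unless $\alpha\beta^{-1}$ has order two, such a graph reduces along cuts of at most three vertices to a trivial graph, a particular graph on six vertices, or a plane graph with exactly two unbalanced faces.

\subsection{Our contribution}
We give a short proof of the characterization, in the exact form of \cite{KKY}, and hence of Theorem~\ref{thm:algorithm}. The proof in \cite{KKY}, the only earlier one that we know, deletes an edge from a minimal counterexample and examines how it can be put back. This leads to more than twenty subcases.

Our proof has two cases. If $s$ and $t$ lie in disjoint connected unbalanced subgraphs, an extremal choice of these subgraphs yields the graph on six vertices. Otherwise we pass to a double cover, where a short exchange argument (Lemma~\ref{lem:cross}) rules out a certain pair of disjoint paths. The whole embedding is then obtained in one step, and is never extended or repaired.

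The closest result outside \cite{KKY} is Gerards' decomposition of the signed graphs with neither an odd $K_4$ nor a doubled triangle as a minor~\cite{Gerards} (see also \cite[Theorem~3]{AHLH}). Its three basic classes parallel the three above. Gerards derives it from Seymour's decomposition of regular matroids~\cite{SeymourRegular}. We use neither of these theorems.

Several auxiliary ideas are borrowed, and we prove what we need of each. The definitions, the contractions, the outline of the algorithm, and the arguments for Lemmas~\ref{lem:shift}, \ref{lem:one}, \ref{lem:contract}, \ref{lem:series} and Proposition~\ref{prop:subgroup} follow \cite{KKY}. The second half of the proof of Lemma~\ref{lem:parity} is Zaslavsky's criterion for signed graphs~\cite{Zas81}. Double covers of signed graphs are classical~\cite{Zas82}, and taking the quotient of a $3$-connected planar double cover is an idea of Negami~\cite{Negami}.

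\subsection{Disjoint paths problem}
As observed in \cite{KKY}, Theorem~\ref{thm:algorithm} for $\ZZ_3$ already solves the $2$-disjoint paths problem. It is therefore natural that the following \emph{two paths theorem} enters the proof. The original proof invokes it in several places, and we invoke it once. Here $N(X)$ denotes the set of vertices outside $X$ with a neighbor in $X$.

\begin{theorem}[Seymour~\cite{Seymour}, Thomassen~\cite{Thomassen}]\label{thm:2path}
Let $s_0,t_0,s_1,t_1$ be distinct vertices of a graph, and suppose that $|N(X)|\ge4$ for every nonempty vertex set $X$ containing none of them. If the graph has no vertex-disjoint $s_0$--$s_1$ and $t_0$--$t_1$ paths, then it can be embedded in a closed disc with $s_0,t_0,s_1,t_1$ on the boundary in this order.
\end{theorem}

Our other tools are textbook facts (see \cite{Diestel}). We use Menger's theorem, and Whitney's theorem that the facial cycles of a simple $3$-connected planar graph do not depend on the embedding. We also use that a closed connected surface has Euler characteristic at most $2$, with equality only for the sphere.

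\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and collects basic facts. Section~\ref{sec:char} states the characterization and proves its easy direction. Section~\ref{sec:algorithm} deduces Theorem~\ref{thm:algorithm} from it. The new argument, for the hard direction, is in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terms and notations}
Graphs are finite and may have parallel edges, two of which form a cycle called a \emph{digon}. Loops occur only in the signed graphs of Section~\ref{sec:lemmas}. Paths repeat no vertex, ``disjoint'' means vertex-disjoint, and $P[u,v]$ is the subpath of $P$ between $u$ and $v$. A vertex set is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. We write $X+v$ for $X\cup\{v\}$. The subgraph $\ar{X}$ consists of the vertices in $X\cup N(X)$ and the edges with an end in $X$.

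Let $\Gamma$ be any group, with identity $\id$. In a \emph{$\Gamma$-labeled graph} $G=(V,E)$, each edge has a label in $\Gamma$ for each of its two directions, and these two labels are inverse to each other. A walk that traverses edges with labels $\gamma_1,\dots,\gamma_k$ in this order has label $\gamma_k\cdots\gamma_1$. A cycle is \emph{balanced} if its label is $\id$, which does not depend on its direction or starting vertex. A graph is balanced if all its cycles are, and a face of a plane graph is balanced if its boundary walk has label $\id$.

\subsection{Assumptions}
As in \cite{KKY}, products, inverses, and equality tests in $\Gamma$ take constant time.

Let $\cD$ consist of the triplets $(G,s,t)$ with $s\ne t$ such that every vertex lies on an $s$--$t$ path and no digon is balanced. Let $G_{st}$ be the simple graph on $V$ with the adjacencies of $G$ together with the edge $st$. When $|V|\ge3$, Menger's theorem shows that every vertex lies on an $s$--$t$ path if and only if $G_{st}$ is $2$-connected. Hence any instance with an $s$--$t$ path can be brought into $\cD$ without changing $l(G;s,t)$: keep the vertices of the block of $G_{st}$ containing $st$, and discard duplicate edges.

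If $(G,s,t)\in\cD$, then $G-s$ and $G-t$ are connected. Moreover, $s$ and $t$ can be \emph{linked} to any set $Z$ of at least two vertices: $G$ has two disjoint paths, possibly of length zero, that start at $s$ and $t$ and meet $Z$ exactly in their last vertices. In particular, every edge lies on an $s$--$t$ path.

\subsection{Finding a non-zero path}\label{sec:nonzero}
\emph{Shifting} by $\gamma$ at a vertex $v$ multiplies the label of each edge directed into $v$ by $\gamma$ on the left, and so the label in the reverse direction by $\gamma^{-1}$ on the right. It preserves the balanced cycles, the labels of paths with no end at $v$, and the number of labels of paths between any two vertices. Two labelings are \emph{$(s,t)$-equivalent} if they differ by shifts outside $\{s,t\}$.

\begin{lemma}\label{lem:shift}
Let $F$ be a forest in $G$, and let $R\subseteq V$ meet each component of $F$ at most once. By shifts outside $R$ one can give every edge of $F$ the label $\id$. If $F$ includes a spanning tree of a balanced subgraph, then all edges of that subgraph receive the label $\id$.
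\end{lemma}

\begin{proof}
Root each component of $F$, at its vertex in $R$ if there is one, and shift at the other vertices in order of distance from the root. For the last assertion, consider fundamental cycles.
\end{proof}

\begin{lemma}\label{lem:one}
A triplet $(G,s,t)\in\cD$ has $|l(G;s,t)|=1$ exactly when $G$ is balanced.
\end{lemma}

\begin{proof}
If $G$ is balanced, apply Lemma~\ref{lem:shift} to a spanning tree. Otherwise, link $s$ and $t$ to an unbalanced cycle. The two ways around it give different labels.
\end{proof}

This solves Problem (II). We also need the following fact about plane graphs.

\begin{lemma}\label{lem:disc}
In a $2$-connected plane $\Gamma$-labeled graph, a cycle enclosing only balanced faces is balanced.
\end{lemma}

\begin{proof}
If the cycle encloses more than one face, then some path through its interior joins two of its vertices. By induction on the number of enclosed faces, both arcs of the cycle between these vertices have the same label as this path.
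\end{proof}

\section{Characterization}\label{sec:char}
Let $\alpha,\beta\in\Gamma$ be distinct. The structure of the graphs with $l(G;s,t)=\{\alpha,\beta\}$ depends on whether $\alpha\beta^{-1}$ has order two.

\subsection{Two labels with $\alpha\beta^{-1}=\beta\alpha^{-1}$}
Shift outside $\{t\}$ so that the edges of a spanning tree have label $\id$. The two labels then become $\id$ and $\alpha\beta^{-1}$, which form a subgroup. This case is therefore settled by Lemma~\ref{lem:one} and the next statement.

\begin{proposition}\label{prop:subgroup}
Let $(G,s,t)\in\cD$ have a spanning tree whose edges have label $\id$, and let $\Lambda$ be a subgroup of $\Gamma$. Then $l(G;s,t)\subseteq\Lambda$ if and only if all edge labels lie in $\Lambda$.
\end{proposition}

\begin{proof}
Sufficiency is clear. Suppose that $l(G;s,t)\subseteq\Lambda$ but some edge is \emph{foreign}, that is, has label outside $\Lambda$. Choose an $s$--$t$ path $P$ with the least positive number $k$ of foreign edges. Its label lies in $\Lambda$, so $k\ge2$. Deleting the foreign edges cuts $P$ into consecutive paths $P_0,\dots,P_k$. The tree contains a path from $P_1$ to another $P_j$ with no inner vertex on $P$. Rerouting $P$ along it keeps exactly one of the first two foreign edges and adds none, a contradiction.
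\end{proof}

\subsection{Two labels with $\alpha\beta^{-1}\ne\beta\alpha^{-1}$}
The main theorem refers to a class $\cDab$, which is defined after the statement.

\begin{theorem}[\cite{KKY}]\label{thm:char}
Suppose that $\alpha\beta^{-1}\ne\beta\alpha^{-1}$. A triplet $(G,s,t)\in\cD$ satisfies $l(G;s,t)=\{\alpha,\beta\}$ if and only if it belongs to $\cDab$.
\end{theorem}

\begin{definition}\label{def:basic}
The class $\cDab^0$ consists of the triplets $(G,s,t)\in\cD$ of the following three types.
\begin{itemize}
\item[(A)] $G$ is unbalanced and, up to $(s,t)$-equivalence, either the edges directed out of $s$ have labels in $\{\alpha,\beta\}$ and all edges of $G-s$ have label $\id$, or the edges directed into $t$ have labels in $\{\alpha,\beta\}$ and all edges of $G-t$ have label $\id$.
\item[(B)] Up to $(s,t)$-equivalence, $G$ consists of disjoint triangles $sv_1v_2$ and $tv_3v_4$ with all labels $\id$ and, for $i=1,2$, two edges from $v_i$ to $v_{i+2}$ with labels $\alpha$ and $\beta$.
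\item[(C)] $G$ has a plane embedding with $s$ and $t$ on the outer boundary, in which the two $s$--$t$ paths along that boundary have labels $\alpha$ and $\beta$, and exactly one inner face is unbalanced.
\end{itemize}
\end{definition}

\begin{definition}
A set $X\subseteq V\setminus\{s,t\}$ is \emph{$2$-contractible} if $|N(X)|=2$ and $\ar{X}$ is connected and different from $G$. It is \emph{$3$-contractible} if $|N(X)|=3$, $X$ is connected, and $\ar{X}$ is balanced. In either case, the \emph{contraction} $G/X$ is obtained by deleting $X$ and, for each pair $x,y\in N(X)$ and each $\gamma\in l(\ar{X};x,y)$, adding an edge from $x$ to $y$ with label $\gamma$ unless one is present.
\end{definition}

Thus a $3$-contractible set is replaced by a balanced triangle on its neighbors.

\begin{definition}\label{def:class}
The class $\cDab^1$ consists of the triplets in $\cD$ that can be brought into $\cDab^0$ by successively contracting zero or more $3$-contractible sets. The class $\cDab$ consists of those that can be brought into $\cDab^1$ by successively contracting zero or more $2$-contractible sets $X$, each subject to the following condition in the current graph: either $\ar{X}$ is balanced, or $(\ar{X},x,y)\in\cD^1_{\alpha',\beta'}$, where $N(X)=\{x,y\}$ and $\alpha'\beta'^{-1}\ne\beta'\alpha'^{-1}$.
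\end{definition}

\begin{lemma}\label{lem:contract}
Let $(G,s,t)\in\cD$, and let $X$ be $2$- or $3$-contractible.
\begin{itemize}
\item[(1)] $(G/X,s,t)\in\cD$ and $l(G/X;s,t)=l(G;s,t)$.
\item[(2)] If $X$ is $2$-contractible, its neighbors can be named $x,y$ so that $(\ar{X},x,y)\in\cD$ and $\delta\cdot l(\ar{X};x,y)\cdot\gamma\subseteq l(G;s,t)$ for some $\gamma,\delta\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) In an $s$--$t$ path of $G$, replace each passage through $X$ by an edge with the same label. This gives a path of $G/X$ with the same label and the same vertices outside $X$. Conversely, an $s$--$t$ path of $G/X$ may be assumed to use at most one new edge, because two edges of the balanced triangle can be replaced by the third. That edge expands to a path with the same label and all inner vertices in $X$.

(2) An $s$--$t$ path through a vertex of $X$ enters and leaves $X$ at its two neighbors. For the inclusion, link $s$ and $t$ to $X\cup N(X)$.
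\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:char}]
By Lemma~\ref{lem:contract}, we may assume that $(G,s,t)\in\cDab^0$. Type (A) is clear. In type (B), an $s$--$t$ path passes between the triangles an odd number of times and at most twice, hence exactly once.

In type (C), we may assume $|V|\ge3$. Enclose $G$ by two new $s$--$t$ edges with labels $\alpha$ and $\beta$, each forming a balanced face with the boundary path of the same label. Any $s$--$t$ path of $G$ cuts the enclosed disc in two, and one part contains only balanced faces. By Lemma~\ref{lem:disc}, the path has label $\alpha$ or $\beta$.
\end{proof}

Note that this argument does not use $\alpha\beta^{-1}\ne\beta\alpha^{-1}$.

\section{Algorithm}\label{sec:algorithm}
Here we assume Theorem~\ref{thm:char} and deduce Theorem~\ref{thm:algorithm}.

\subsection{Algorithm description}
The procedure \textsc{Labels}$(G,s,t)$ returns $l(G;s,t)$ if this set has at most two elements, and ``many'' otherwise. Any larger set computed below is reported as ``many.''

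\begin{description}
\item[Step 0.] If there is no $s$--$t$ path, return $\emptyset$. Otherwise bring $(G,s,t)$ into $\cD$. If $|V|\le6$, answer by enumerating all paths.

\item[Step 1.] If $G_{st}-\{x,y\}$ is disconnected for some $x,y$, let $X$ be one of its components avoiding $s$ and $t$, and call \textsc{Labels}$(\ar{X},x,y)$. If the answer is ``many,'' return it. Otherwise return \textsc{Labels}$(G/X,s,t)$.

\item[Step 2.] If there is a $3$-contractible set $X$, return \textsc{Labels}$(G/X,s,t)$.

\item[Step 3.] Remove the edges between $s$ and $t$, and shift outside $\{t\}$ so that a spanning tree has all labels $\id$. Find the label set of the resulting graph by one of the following tests, and return ``many'' if none applies.
\begin{itemize}
\item[(a)] If the edge labels generate a subgroup of order at most two, take that subgroup.
\item[(b)] If $G-s$ is balanced, shift outside $\{s,t\}$ so that its edges have label $\id$, and take the labels of the edges leaving $s$. Proceed symmetrically if $G-t$ is balanced.
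\item[(c)] If $G$ has an embedding as in type (C) for some two distinct labels, take these labels.
\end{itemize}
Undo the shift at $s$, add the labels of the removed edges, and return the result.
\end{description}

\subsection{Correctness (proof of Theorem~\ref{thm:algorithm})}
Steps 1 and 2 are justified by Lemma~\ref{lem:contract}. In Step 3, a successful test gives the correct set, by Lemma~\ref{lem:one} for (a), the connectivity of $G-s$ and $G-t$ for (b), and the sufficiency proof for (c). Conversely, suppose that the tested graph has at most two labels, one of which is $\id$. If they form a subgroup, then (a) applies by Proposition~\ref{prop:subgroup}. If not, Theorem~\ref{thm:char} applies. The graph has no contractible set and more than six vertices, so it is of type (A) or (C), and (b) or (c) applies.

Step 2 is carried out by examining the components of $G-Z$ for all triples $Z$. For test (c), note that $G_{st}$ is $3$-connected. In an embedding of $G$ with $s,t$ on the outer boundary, a class of $k$ parallel edges therefore bounds $k-1$ inner faces, all unbalanced. So the test fails unless $G$ has at most one digon. By Whitney's theorem there are then at most two embeddings to check, differing in the order of the edges of that digon. They are found by a planarity test~\cite{HT} on $G_{st}$.

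Step 1 replaces an instance on $n$ vertices by instances on $n_1,n_2\ge3$ vertices with $(n_1-2)+(n_2-2)=n-2$, and Step 2 decreases $n$. Hence there are $O(n)$ calls. Each adds at most three edges and takes polynomial time apart from its recursive calls.

We can thus decide in polynomial time whether $l(G;s,t)\subseteq\{\alpha,\beta\}$. If the inclusion fails, scan the edges, and delete each one whose deletion leaves an $s$--$t$ path with label outside $\{\alpha,\beta\}$. The surviving edges form such a path. \qed

\medskip
Forbidding zero, one, and two labels in turn, the same method finds $\min\{3,|l(G;s,t)|\}$ paths with distinct labels.

\section{Proof of Characterization (Necessity Part of Theorem~\ref{thm:char})}\label{sec:proof}

\subsection{Proof sketch}
In Section~\ref{sec:lemmas} we replace the labels by signs and form the double cover. We show that two crossing paths in the cover force one of two configurations in $G$. One produces three labels. The other is a pair of disjoint connected unbalanced subgraphs containing $s$ and $t$. Section~\ref{sec:reduction} reduces the theorem to $3$-connected instances without $3$-contractible sets. In Section~\ref{sec:cases}, once type (A) is set aside, the second configuration leads to type (B), and its absence leads through Theorem~\ref{thm:2path} to type (C).

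\subsection{Useful lemmas}\label{sec:lemmas}
The first lemma says that an $s$--$t$ path cannot be offered two independent choices of label, one after the other.

\begin{lemma}\label{lem:series}
If $\gamma_1\ne\gamma_2$, $\delta_1\ne\delta_2$, and all four products $\delta_j\gamma_i$ lie in $\{\alpha,\beta\}$, then $\alpha\beta^{-1}=\beta\alpha^{-1}$.
\end{lemma}

\begin{proof}
Say $\delta_1\gamma_1=\alpha$. Then $\delta_2\gamma_1=\delta_1\gamma_2=\beta$ and $\delta_2\gamma_2=\alpha$, so $\alpha\beta^{-1}=\delta_1\delta_2^{-1}=\beta\alpha^{-1}$.
\end{proof}

\begin{lemma}\label{lem:parity}
If $(G,s,t)\in\cD$ and $|l(G;s,t)|\le2$, then there is a set $\Sigma\subseteq E$ such that a cycle is unbalanced exactly when it has an odd number of edges in $\Sigma$.
\end{lemma}

\begin{proof}
A \emph{theta} is the union of three internally disjoint $u$--$v$ paths $R_1,R_2,R_3$. Suppose that their labels $\gamma_1,\gamma_2,\gamma_3$ are distinct, a property that shifting preserves. Link $s$ and $t$ to the theta, arriving at $a$ and $b$. We obtain a contradiction by finding three $a$--$b$ paths in the theta with distinct labels.

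If $a$ and $b$ lie on a common $R_i$, shift so that its edges have label $\id$. We may assume that $u,a,b,v$ occur on it in this order, and then $\gamma_1,\gamma_2,\gamma_3$ are labels of $a$--$b$ paths. Otherwise, say $a$ and $b$ are inner vertices of $R_1$ and $R_2$, respectively. Shift so that the tree $R_1[u,a]\cup R_2[u,b]\cup R_3$ has all labels $\id$. The $a$--$b$ paths through $u$ alone, through $v$ and then $u$, and through $v$ alone have the distinct labels $\id$, $\gamma_1$, and $\gamma_2^{-1}\gamma_1$.

Hence every theta has zero or two unbalanced cycles. Fix a spanning tree, and let $\Sigma$ consist of the non-tree edges whose fundamental cycles are unbalanced. We prove the assertion for a cycle $C$ by induction on its number of non-tree edges, the case of one being the definition. If there are at least two, deleting them cuts $C$ into at least two paths. A shortest tree path joining two of these forms a theta with $C$. The other two cycles of this theta divide the non-tree edges of $C$ between them, and each has fewer than $C$. Since $C$ is unbalanced if and only if exactly one of them is, the assertion follows.
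\end{proof}

A \emph{signed graph} is a graph $H$, with loops allowed, together with an edge set $\Sigma$. A cycle or walk is \emph{odd} if it uses edges of $\Sigma$ an odd number of times. The \emph{double cover} $\tH$ has two vertices $v_0,v_1$ for each vertex $v$. An edge $uv$ lifts to $u_0v_0$ and $u_1v_1$ if it is not in $\Sigma$, and to $u_0v_1$ and $u_1v_0$ if it is. Let $\pi\colon\tH\to H$ be the projection. The \emph{mirror} $x\mapsto x'$ is the automorphism of $\tH$ exchanging the two lifts of every vertex and edge.

A closed walk is odd exactly when it lifts to a walk from a vertex to its mirror image. In particular, a connected subgraph with an odd cycle has a connected preimage. Complementing $\Sigma$ on the non-loop edges at $v$ only exchanges the names $v_0$ and $v_1$. To contract a non-loop edge $e$, we first move it out of $\Sigma$ in this way. The cover of $H/e$ then arises by contracting the two lifts of $e$, and each cycle of $H/e$ extends to a cycle of $H$ with the same parity.

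Fix distinct vertices $s,t$ of $H$, and call $s_0,s_1,t_0,t_1$ the \emph{terminals} of $\tH$.
\begin{itemize}
\item A \emph{cross} is a pair of disjoint paths in $\tH$, one from $s_0$ to $s_1$ and one from $t_0$ to $t_1$.
\item $H$ is \emph{split} if it has two disjoint connected subgraphs, one containing $s$ and an odd cycle, the other containing $t$ and an odd cycle.
\item A \emph{chain} in $H$ consists of disjoint trees $F_s,F,F_t$ with $s\in V(F_s)$ and $t\in V(F_t)$ and, for each $r\in\{s,t\}$, two edges between $F_r$ and $F$ that close an odd cycle with these two trees.
\end{itemize}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cross}
If $\tH$ has a cross, then $H$ is split or has a chain.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices. We first show the following.
\begin{itemize}
\item[$(*)$] If $(P,Q)$ is any cross and $xy$ is an edge of $P\cup Q$ with $y\ne x'$, then one of $x',y'$ lies on $P$ and the other on $Q$.
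\end{itemize}
The edge $e=\pi(xy)$ is not a loop and does not join $s$ to $t$. If $(*)$ fails, contracting $xy$ and $x'y'$ merges no vertex of $P$ with a vertex of $Q$, so the cover of $H/e$ has a cross. Then $H/e$ is split or has a chain. Both properties survive uncontracting $e$, a contradiction.

Choose a cross $(P,Q)$ with the fewest vertices, where $P$ joins $s_0$ to $s_1$. If $P$ is a single edge, then $s$ has an odd loop, while $\pi(Q)$ is an odd closed walk through $t$ avoiding $s$. So $H$ would be split. By symmetry, both paths have inner vertices, say
\[
P=s_0\,x\cdots y\,s_1,\qquad Q=t_0\,u\cdots v\,t_1 .
\]
By $(*)$ applied to the four end edges, $x',y'$ are inner vertices of $Q$ and $u',v'$ are inner vertices of $P$. The mirror images of these edges give another cross,
\[
s_0\;Q[y',x']\;s_1,\qquad t_0\;P[v',u']\;t_1 .
\]
By minimality it uses every vertex of $Q$, so $\{u,v\}=\{x',y'\}$. Exchanging the names $t_0,t_1$ if necessary, we have $Q=t_0\,x'\cdots y'\,t_1$.

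If $x=y$, then $\pi(x)$ is joined to each of $s$ and $t$ by an odd digon, which is a chain. So $x\ne y$. Let $a$ follow $x$ on $P$, and let $b$ precede $y'$ on $Q$. Since $x'$ lies on $Q$ and $y$ lies on $P$, applying $(*)$ to $xa$ and $by'$ puts $a'$ on $P$ and $b'$ on $Q$. The inner vertices $a,a'$ of $P$ differ from $x,y$, whose mirror images lie on $Q$. Hence $P[a,a']$ lies strictly between $x$ and $y$. Likewise $Q[b',b]$ lies strictly between $x'$ and $y'$. Therefore
\[
s_0\;x\;P[a,a']\;x'\;s_1,\qquad t_0\;y\;Q[b',b]\;y'\;t_1
\]
is a cross. Its first path contains both $s_0x$ and the mirror image $s_1x'$, contrary to $(*)$.
\end{proof}

\subsection{Reduction to the $3$-connected case}\label{sec:reduction}
From now on, let $(G,s,t)\in\cD$ and $l(G;s,t)=\{\alpha,\beta\}$, where $\alpha\beta^{-1}\ne\beta\alpha^{-1}$.

If $G-s$ is balanced, shift outside $\{s,t\}$ so that its edges have label $\id$. Each edge leaving $s$ then starts an $s$--$t$ path with the same label, so $G$ is of type (A). The same holds if $G-t$ is balanced. This covers all graphs with $|V|\le3$, since by Lemma~\ref{lem:series} a third vertex cannot be joined by digons to both $s$ and $t$.

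\begin{proposition}\label{prop:core}
If $G_{st}$ is $3$-connected and $G$ has no $3$-contractible set, then $G$ is of type {\rm(A)} or {\rm(C)}, or is of type {\rm(B)} after any edges between $s$ and $t$ are removed.
\end{proposition}

We prove this in Section~\ref{sec:cases}. First we check that it suffices.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:char}]
Suppose first that $G$ has no $2$-contractible set. We show that $(G,s,t)\in\cDab^1$, and may assume $|V|\ge4$. Then $G_{st}$ is $3$-connected, since a $2$-cut would cut off a $2$-contractible set. Also, $s$ and $t$ are nonadjacent in $G$, since otherwise $V\setminus\{s,t\}$ would be $2$-contractible.

Contract $3$-contractible sets as long as possible. Each contraction puts a triangle on $N(X)$, and so preserves the following two properties:
\begin{itemize}
\item $G_{st}$ is $3$-connected or a triangle;
\item $s$ and $t$ are nonadjacent in $G$ or have a common neighbor.
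\end{itemize}
The final graph has three vertices or is described by Proposition~\ref{prop:core}. In type (B), $s$ and $t$ have no common neighbor, so no edge has to be removed. Thus the final triplet lies in $\cDab^0$.

In general we use induction on $|V|$. Let $X$ be an inclusion-minimal $2$-contractible set, with neighbors $x,y$ named as in Lemma~\ref{lem:contract}(2). By minimality, $(\ar{X},x,y)$ has no $2$-contractible set. By Lemmas~\ref{lem:one} and~\ref{lem:contract}(2), either $\ar{X}$ is balanced, or it has exactly two labels $\alpha',\beta'$, with $\alpha'\beta'^{-1}$ conjugate to $\alpha\beta^{-1}$. In the latter case $(\ar{X},x,y)\in\cD^1_{\alpha',\beta'}$, as just shown. Since $(G/X,s,t)\in\cDab$ by induction, we obtain $(G,s,t)\in\cDab$.
\end{proof}

\subsection{Case analysis (proof of Proposition~\ref{prop:core})}\label{sec:cases}
We may assume that $G-s$ and $G-t$ are unbalanced. We use $3$-connectivity mostly in the following form:
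\begin{equation}\label{eq:3conn}
\text{if }\emptyset\ne Z\subseteq V\setminus\{s,t\}\text{ and }|N(Z)|\le2,\text{ then }Z=V\setminus\{s,t\}\text{ and }N(Z)=\{s,t\}.
\end{equation}
Let $G^+$ arise from $G$ by adding edges $e_\alpha,e_\beta$ from $s$ to $t$ with labels $\alpha,\beta$, each unless already present. Then $(G^+,s,t)\in\cD$ has the same two labels. By Lemma~\ref{lem:parity}, we regard $G^+$ as a signed graph whose odd cycles are its unbalanced cycles.

\subsubsection{Case 1: When $G^+$ is split}
We show that $G$ is of type (B) apart from edges between $s$ and $t$. Fix unbalanced cycles $C$ and $D$ in the two subgraphs containing $s$ and $t$, respectively. As $G$ is connected, these subgraphs extend to a partition of $V$ into connected sets $S\supseteq V(C)+s$ and $T\supseteq V(D)+t$.

Let $x$ be the vertex at which paths of $G[S]$ from $s$ enter the block of $G[S]$ containing $C$; thus $x=s$ if $s$ is in that block. Let $A$ be the component of $G[S]-x$ containing $C-x$. Then $S\setminus A$ is connected and contains $s$, and $x$ is the only neighbor of $A$ in $S$. Define $y$ and $B$ from $T$, $t$, and $D$ in the same way. Choose the partition so that $|A|+|B|$ is maximum.

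For each $v\in A$, the graph $G[A+x]$ has two $x$--$v$ paths with different labels: join $v$ to the block within $A$, and apply Lemma~\ref{lem:one} to the block. Hence, for each $w\in N(A)\setminus\{x\}$, there are two $x$--$w$ paths with different labels and all inner vertices in $A$. We denote such a pair by $x\Via{A}w$, and use the same notation for $B$ and for the reverse direction.

An edge between $A$ and $B$ would give a choice in $A+x$ followed by a choice in $B+y$, contrary to Lemma~\ref{lem:series}. So there is no such edge. By \eqref{eq:3conn}, $A$ has at least two neighbors in $T\setminus B$, and $B$ has at least two in $S\setminus A$.

\begin{claim}\label{cl:onpath}
Every neighbor of $A$ in $T$ lies on all $t$--$y$ paths of $G[T]$. Symmetrically, every neighbor of $B$ in $S$ lies on all $s$--$x$ paths of $G[S]$.
\end{claim}

\begin{proof}
Suppose that a neighbor $v\in T$ of $A$ misses such a path. Then one component $T^*$ of $G[T]-v$ contains $t$, $y$, and $B$. Move the connected set $T\setminus T^*$ to $S$. This leaves $y$ and $B$ unchanged. The new block containing $C$ still contains $x$, so it is entered from $s$ at a vertex of $S\setminus A$. The new set $A$ therefore includes $A+v$, contrary to maximality.
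\end{proof}

Fix an $s$--$x$ path $P$ in $G[S\setminus A]$ and a $t$--$y$ path $Q$ in $G[T\setminus B]$. Let $a$ be the neighbor of $A$ on $Q$ nearest to $t$. There are at least two such neighbors, so $a\ne y$. Let $Y$ be the component of $G[T\setminus B]-a$ containing $y$. By Claim~\ref{cl:onpath}, $Y$ avoids $Q[t,a]$ and contains all neighbors of $A$ in $T$ other than $a$. Symmetrically, let $b\ne x$ be the neighbor of $B$ on $P$ nearest to $s$, and let $X$ be the component of $G[S\setminus A]-b$ containing $x$.

\begin{claim}\label{cl:noedge}
No edge joins $Y$ to $S\setminus A$, and no edge joins $X$ to $T\setminus B$.
\end{claim}

\begin{proof}
By symmetry, suppose that an edge joins $Y$ to $S\setminus A$. Then $G[Y\cup(S\setminus A)]$ has a path $R$ from $y$ that meets $P$ exactly in its last vertex $u$. Choose a neighbor $c\ne u$ of $B$ on $P$. According as $c$ precedes or follows $u$ on $P$, take the route
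\[
s\via{P}c\Via{B}y\via{R}u\via{P}x\Via{A}a\via{Q}t
\quad\text{or}\quad
s\via{P}u\via{R}y\Via{B}c\via{P}x\Via{A}a\via{Q}t .
\]
It describes four $s$--$t$ paths, whose labels contradict Lemma~\ref{lem:series}.
\end{proof}

Thus $A\cup B\cup X\cup Y$ avoids $s,t$ and has no neighbors other than $a,b$. By \eqref{eq:3conn}, it equals $V\setminus\{s,t\}$, and $a=t$, $b=s$. Partition $V$ into the connected sets
\[
U=B\cup X\cup\{s\},\qquad W=A\cup Y\cup\{t\}.
\]
By Claim~\ref{cl:noedge}, every edge between $U$ and $W$ joins $x$ to $A$, or $B$ to $y$, or $s$ to $t$.

\begin{claim}
Every unbalanced cycle in $G[W+x]$ has only one vertex in $W$.
\end{claim}

\begin{proof}
Otherwise, the $2$-connected graph $G_{st}-x$ has two disjoint paths from the cycle to $\{y,t\}$. They stay in $W$, because every edge of $G_{st}-x$ leaving $W$ does so at $y$ or $t$. Hence $G[W+x]$ has two $y$--$t$ paths with different labels. Preceding them by $s\Via{B}y$ contradicts Lemma~\ref{lem:series}.
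\end{proof}

It follows that $G[W]$ is balanced, and that $C$ is a digon on $x$ and some $p\in A$. Moreover, $p$ is the only neighbor of $x$ in $W$. Indeed, a path in $G[W]$ from another neighbor to $p$ would extend to an unbalanced cycle through one of the two edges of $C$.

By \eqref{eq:3conn}, any component of $G[W]-\{t,y,p\}$ would now be $3$-contractible. So $W=\{t,y,p\}$. Symmetrically, $G[U]$ is balanced and $U=\{s,x,q\}$, where $D$ is a digon on $q$ and $y$. The only edges of $G_{st}$ between $U$ and $W$ are $st$, $xp$, and $qy$. As $G_{st}$ has minimum degree at least three, $G[U]$ and $G[W]$ are triangles.

Shift outside $\{s,t\}$ so that both triangles have all labels $\id$. Each edge from $x$ to $p$ or from $q$ to $y$ then lies on an $s$--$t$ path with the same label. So each of these pairs is joined by exactly two edges, with labels $\alpha$ and $\beta$. This is type (B), with $(v_1,v_2,v_3,v_4)=(x,q,p,y)$.

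\subsubsection{Case 2: When $G^+$ is not split}
We show that $G$ is of type (C). Suppose that $G^+$ has a chain, and shift outside $\{s,t\}$ so that its three trees have all labels $\id$. The two edges from $F_s$ to $F$ then have different labels, as do the two from $F$ to $F_t$. This contradicts Lemma~\ref{lem:series}. So $G^+$ has no chain, and by Lemma~\ref{lem:cross} its double cover $\tG$ has no cross.

Since $G^+$ has no loops and all its digons are odd, $\tG$ is simple and no vertex is adjacent to its mirror image. The edges $e_\alpha,e_\beta$ lift to the $4$-cycle $O=s_0t_0s_1t_1$.

\begin{claim}\label{cl:four}
Every nonempty set $X$ of nonterminal vertices of $\tG$ has $|N(X)|\ge4$.
\end{claim}

\begin{proof}
This holds when $X=X'$, because then $|N(X)|=2|N(\pi(X))|\ge4$ by \eqref{eq:3conn}. Now suppose that $|N(X)|\le3$. Passing to a component, we may assume that $X$ is connected. The function $|N(\cdot)|$ is submodular, so
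\[
|N(X\cup X')|+|N(X\cap X')|\le|N(X)|+|N(X')|\le6 .
\]
Both $X\cup X'$ and $X\cap X'$ equal their mirror images, and hence $X\cap X'=\emptyset$. If an edge joined $u\in X$ to $v\in X'$, then $v$ and $u'$ would be two distinct neighbors of $X$ in $X'$. Each of $X$ and $X'$ would have at most one further neighbor, giving $|N(X\cup X')|\le2$. So there is no such edge.

Put $Y=\pi(X)$. We have shown that $X$ induces a copy of $G[Y]$ and that $\pi(N(X))=N(Y)$. Let $Z$ consist of the vertices of $N(Y)$ with only one lift in $N(X)$. The subgraph of $\ar{Y}$ induced by $Y\cup Z$ lifts isomorphically into $X\cup N(X)$, so it has no odd cycle and is balanced.

If $|N(Y)|=3$, then $Z=N(Y)$, and $Y$ is $3$-contractible. Otherwise $Y=V\setminus\{s,t\}$ by \eqref{eq:3conn}, and $Z$ contains $s$ or $t$, so $G-t$ or $G-s$ is balanced. Both conclusions contradict our assumptions.
\end{proof}

Apply Theorem~\ref{thm:2path} to $\tG-E(O)$, and draw the edges of $O$ around the disc. This embeds $\tG$ in the sphere so that $O$ bounds a face.

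Furthermore, $\tG$ is $3$-connected. If at most two vertices are deleted, every remaining component contains a terminal, by Claim~\ref{cl:four}. The remaining terminals are connected along $O$ unless the deleted set is $\{s_0,s_1\}$ or $\{t_0,t_1\}$. In that case what remains is the cover of the connected unbalanced graph $G-s$ or $G-t$, which is connected.

\begin{claim}
$G^+$ has a plane embedding with exactly two unbalanced faces, one of which is the outer face and is bounded by $e_\alpha$ and $e_\beta$.
\end{claim}

\begin{proof}
By Whitney's theorem, the mirror permutes the facial cycles of $\tG$. Let $k$ be the number of those that it maps to themselves. The cycle $O$ is one, so $k\ge1$. On each of these $k$ cycles the mirror acts as a half-turn, because it fixes no vertex and no edge.

Regard each face as a cone over its boundary, and extend the mirror accordingly to an involution of the sphere. Its only fixed points are the centers of the $k$ invariant faces, around which it is a half-turn. The quotient is therefore a closed connected surface, in which $G^+$ is embedded with every face a disc. If $\tG$ has $n$ vertices, $m$ edges, and $f$ faces, the Euler characteristic of the quotient is
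\[
\frac n2-\frac m2+\Bigl(\frac{f-k}{2}+k\Bigr)=1+\frac k2 .
\]
This is an integer not exceeding $2$. Hence $k=2$, and the quotient is a sphere.

The faces of $G^+$ are bounded by cycles, as $G^+$ is $2$-connected. Such a cycle is odd exactly when it comes from one of the two invariant faces. Take the face that comes from $O$ as the outer face.
\end{proof}

Let $F_1$ be the unbalanced inner face. If $s$ were on its boundary, then no cycle of $G-s$ would enclose $F_1$, and $G-s$ would be balanced by Lemma~\ref{lem:disc}. Hence the two inner faces incident with $e_\alpha$ and $e_\beta$ are balanced, and the rest of their boundaries are $s$--$t$ paths with labels $\alpha$ and $\beta$, respectively.

Now delete whichever of $e_\alpha,e_\beta$ were added to $G$. The two $s$--$t$ paths along the outer boundary still have labels $\alpha$ and $\beta$, and $F_1$ is still the only unbalanced inner face. So $G$ is of type (C). This proves Proposition~\ref{prop:core}, and with it Theorems~\ref{thm:char} and~\ref{thm:algorithm}. \qed

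\end{document}
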